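\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\un}{\mathbf 1}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\title{Unique sink orientations and activities for the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordon and McMahon, and later Courtiel, showed that every decision tree gives an
expansion of the Tutte polynomial over spanning trees. We prove that the same is
true of every unique sink orientation of the spanning tree polytope, and that
these are exactly the orientations for which the expansion holds on all faces.
Decision trees are a special case. For a matroid that is not binary, each face
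must also have a unique source. We then characterize the activities that
partition the subgraphs into intervals, determine the graphs and matroids for
which all such activities come from decision trees, and extend the expansion to
polymatroids.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of the Tutte polynomial of a connected graph $G$ count spanning
trees. Once some edges have been suitably declared \emph{active} for each tree,
one has
\begin{equation}\label{first}
T_G(x,y)=\sum_{T\textrm{ spanning tree}}x^{i(T)}y^{e(T)},
\end{equation}
where $i(T)$ and $e(T)$ count the active edges inside and outside $T$. Tutte
\cite{Tut54} chose the active edges by means of a linear order on the edges, and
Crapo \cite{Cra69} explained \eqref{first} by a partition of the subgraphs into
intervals. Other choices come from depth-first search \cite{GS96} and from
embeddings \cite{Ber08}; see the survey \cite{Bac19}.

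Courtiel \cite{Cou14} unified these choices as the \emph{$\Delta$-activities},
where $\Delta$ is a decision tree. The construction goes back to Gordon and
McMahon \cite{GM97}. Courtiel's main theorem says that every $\Delta$-activity
satisfies \eqref{first}. He also proved Crapo's partition for these activities,
and conjectured that no other activity gives such a partition. T\'othm\'er\'esz
\cite{Tot23} extended the $\Delta$-activities to polymatroids and found a
counterexample to the conjecture. As far as we know, decision trees have
nevertheless remained the most general source of such expansions for graphs and
matroids. In one variable, Heaton and Samper \cite{HS20} proved that each
shelling of the polar of the base polytope of a matroid $M$ shells the
independence complex, which gives an expansion of $T_M(x,1)$.

In this paper we replace the decision tree by an orientation of the
\emph{exchange graph}, in which two spanning trees are adjacent when they differ
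by one exchange of edges. This is the graph of the spanning tree polytope. Every
orientation $\cO$ of it defines an activity. Our main result
(Theorem~\ref{main}) is that \eqref{first} and Crapo's partition hold as soon as
every face of the polytope has exactly one sink. Conversely, this condition is
necessary if \eqref{first} is to hold on all faces. The orientation may have
directed cycles, and it need not split into a deletion and a contraction, so the
usual induction is unavailable. The proof uses Euler's relation, together with
one coefficient of the Tutte polynomial of the wheels.

Here is a special case that can be stated without polytopes. Order the spanning
trees linearly, in any way such that the two largest trees of each induced
$4$-cycle of the exchange graph are adjacent. Call $e\in T$ active if $T$ is the
largest tree containing $T-e$. Call $e\notin T$ active if $T$ is the smallest
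tree contained in $T+e$. Then \eqref{first} holds.

The paper is organized as follows. Section~\ref{s:def} contains the definitions.
Section~\ref{s:main} proves the main theorem, for graphs and for matroids. In
Section~\ref{s:fam} we recover Courtiel's theorem and describe new families of
activities. We also show that unique sinks suffice precisely for binary matroids.
Section~\ref{s:part} proves that every activity with Crapo's property comes from
an orientation, and says which orientations occur. In Section~\ref{s:conj} we
settle Courtiel's conjecture for each graph and each matroid: it holds only when
the polytope is a simplex or a square. In every other case, our theorem covers
activities that no decision tree produces. Section~\ref{s:com} treats
polymatroids.

\section{Definitions and notations}\label{s:def}

\subsection{Matroids and their faces}

We work with a matroid $M$ on a finite set $E$, with rank function $r$. For a
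connected graph, $E$ is the edge set and the bases are the spanning trees. We
write $S+e$, $S-e$ and $S\ominus S'$ for $S\cup\{e\}$, $S\setminus\{e\}$ and the
symmetric difference. An element is \emph{standard} if it is neither a loop nor
an isthmus. The facts on matroids recalled without reference are in \cite{Oxl11}.

The \emph{exchange graph} has the bases as vertices, with $B$ and $B'$ adjacent
when $|B\ominus B'|=2$. It is the graph of the \emph{base polytope} $P(M)$, the
convex hull of the indicator vectors of the bases. Each nonempty face of $P(M)$,
including $P(M)$ itself, is the base polytope of a matroid on $E$ \cite{GGMS87}.
We call these matroids the \emph{faces} of $M$, and identify them with their sets
of bases. Recall that a vertex of a polytope maximizes a linear form if and only
if no adjacent vertex has a larger value.

Two kinds of faces will be used. For $S\subseteq E$, the bases $B$ with
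$|B\cap S|=r(S)$ form the face
\[
M_S=(M|S)\oplus(M/S).
\]
For a basis $B$ and $X\subseteq E$, the bases that agree with $B$ outside $X$
form a face. Their intersections with $X$ are the bases of a minor $M[B,X]$ on
$X$, and every minor has this form. We identify the exchange graph and the faces
of this minor with those of the corresponding face of $M$.

The \emph{fundamental graph} of a basis $B$ is the bipartite graph on $E$ in
which $a\in B$ and $b\notin B$ are \emph{neighbours} when $B-a+b$ is a basis. An
element and its neighbours form its fundamental cycle or cocycle. The components
of this graph are the connected components of $M$. The subgraph induced on $X$ is
the fundamental graph of $B\cap X$ in $M[B,X]$.

A matroid is \emph{binary} if it is representable over the field with two
elements, or equivalently if it has no minor $U_{2,4}$. The matroid of a graph is
binary. A binary matroid is determined by one basis and its fundamental graph.

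\subsection{Activities}

The Tutte polynomial of $M$ is
\begin{equation}\label{tutte}
T_M(x,y)=\sum_{S\subseteq E}(x-1)^{r(E)-r(S)}(y-1)^{|S|-r(S)}.
\end{equation}
We follow the terminology of \cite{Cou14}. An \emph{activity} $\psi$ assigns a
set $\psi(B)\subseteq E$ to each basis $B$. It is \emph{Tutte-descriptive} if
\begin{equation}\label{descr}
T_M(x,y)=\sum_{B\textrm{ basis}}x^{|\psi(B)\cap B|}\,y^{|\psi(B)\setminus B|}.
\end{equation}
It is \emph{strongly Tutte-descriptive} if, in addition, the \emph{intervals}
\[
[B\setminus\psi(B),\,B\cup\psi(B)]=\{S\subseteq E: S\ominus B\subseteq\psi(B)\}
\]
partition $2^E$.

A \emph{decision tree} $\Delta$ is a perfect binary tree labelled by $E$ so that
each branch reads a permutation of $E$. A basis $B$ selects a branch: go right at
labels in $B$, and left at the others. The labels on this branch, from the root
down, form the \emph{$(\Delta,B)$-ordering}. An element is
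\emph{$\Delta$-active} for $B$ if it comes after all its neighbours in this
ordering \cite[Proposition~5.1]{Cou14}.

\subsection{Orientations}

By an \emph{orientation} of $M$ we always mean an orientation $\cO$ of its
exchange graph. When $B\to B'$ is an arc and $B'=B-a+b$, we say that $b$
\emph{beats} $a$, both at $B$ and at $B'$. In this way $\cO$ orients the
fundamental graph of each basis.

\begin{defi}
An element is \emph{$\cO$-active} for $B$ if it beats all its neighbours at $B$.
The set of these elements is $\psi_\cO(B)$. We denote by $A_\cO(x,y)$ the
right-hand side of \eqref{descr} for $\psi=\psi_\cO$.
\end{defi}

Thus $e\in B$ is active when all the exchanges at $B$ that involve $e$ point
towards $B$, and $e\notin B$ is active when they all point away from $B$. Loops
and isthmuses are always active.

The sinks and sources of a face $F$ are those of the restriction $\cO|F$. We say
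that $\cO$ is
\begin{itemize}
\item a \emph{unique sink orientation} if every face has exactly one sink;
\item \emph{bipolar} if every face has exactly one sink and exactly one source;
\item \emph{locally linear} if no fundamental graph has a directed cycle.
\end{itemize}
These three properties pass to faces. A linear order $\prec$ on the bases defines
an orientation, in which each edge points to its larger end.

\para{Example.} Take a triangle $a,b,c$ with a fourth edge $d$ parallel to $a$.
Order its spanning trees as $cd\prec ac\prec ab\prec bd\prec bc$. The sets of
active edges are $\{a,b\}$, $\{b\}$, $\{b,d\}$, $\{b\}$, $\{b,c\}$. Hence
$A_\cO=y^2+y+xy+x+x^2$, which is the Tutte polynomial. This is not a
$\Delta$-activity: each edge is active for some tree, whereas the label of the
root of $\Delta$ would never be.

\section{Description of the Tutte polynomial with $\cO$-activity}\label{s:main}

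\subsection{The main theorem}

\begin{theo}\label{main}
Let $\cO$ be an orientation of a matroid $M$. The following properties are
equivalent:
\begin{enumerate}
\item[(i)] $\cO$ is bipolar;
\item[(ii)] $\cO$ is a locally linear unique sink orientation;
\item[(iii)] for every face $F$, the activity $\psi_{\cO|F}$ is strongly
Tutte-descriptive for $F$;
\item[(iv)] for every face $F$, the activity $\psi_{\cO|F}$ is Tutte-descriptive
for $F$.
\end{enumerate}
If $M$ is binary, they are also equivalent to:
\begin{enumerate}
\item[(v)] $\cO$ is a unique sink orientation.
\end{enumerate}
In particular, every unique sink orientation of the spanning tree polytope of a
connected graph defines a strongly Tutte-descriptive activity.
\end{theo}

The proof has three steps. We first describe the bases whose interval contains a
given set. We then count them for a locally linear unique sink orientation.
Finally, we show that local linearity is automatic.

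\subsection{Saddles}

Let $S\subseteq E$. An edge of $M_S$ exchanges either two elements of $S$ or two
elements of $E\setminus S$. A basis $B$ of $M_S$ is an \emph{$S$-saddle} if all
its edges of the first kind point away from $B$, and all its edges of the second
kind point towards $B$. Let $n(S)$ be the number of $S$-saddles. Thus
$n(\emptyset)$ counts the sinks of $M$, and $n(E)$ its sources.

\begin{lem}\label{saddle}
For any orientation $\cO$, we have $S\ominus B\subseteq\psi_\cO(B)$ if and only
if $B$ is an $S$-saddle. Consequently,
\begin{equation}\label{count}
A_\cO(x,y)=\sum_{S\subseteq E}n(S)\,(x-1)^{r(E)-r(S)}(y-1)^{|S|-r(S)}.
\end{equation}
\end{lem}

\begin{proof}
A basis $B$ belongs to $M_S$ if and only if $B\cap S$ spans $S$. This means that
no element of $S\setminus B$ has a neighbour in $B\setminus S$. Two neighbours
cannot both be active, so $S\ominus B\subseteq\psi_\cO(B)$ implies $B\in M_S$.

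Now let $B\in M_S$. By the same observation, the exchanges at $B$ that involve an
element of $S\setminus B$ are exactly the edges of the first kind. Those that
involve an element of $B\setminus S$ are exactly the edges of the second kind.
This proves the equivalence.

By the binomial formula, the monomial of $B$ in $A_\cO$ is the sum of
$(x-1)^{|B\setminus S|}(y-1)^{|S\setminus B|}$ over the sets $S$ in its interval.
For these sets $|B\cap S|=r(S)$, which gives \eqref{count}.
\end{proof}

\subsection{Counting the saddles}

The cells of a polytopal subdivision are understood to be nonempty and of all
dimensions. For a subdivision of a convex polytope, Euler's relation reads
$\sum_C(-1)^{\dim C}=1$. The faces of the polytope form one such subdivision. We
need the following classical consequence, in the spirit of \cite{Ban67}.

\begin{lem}\label{euler}
Consider a subdivision of a convex polytope $R$, a linear form $w$ that is
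injective on its vertices, and one of these vertices $v$. Then
\[
\sum_{\substack{C\ni v\\ v\textrm{ maximizes }w\textrm{ on }C}}(-1)^{\dim C}=
\begin{cases}
1&\textrm{if $v$ minimizes $w$ on $R$,}\\
0&\textrm{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $t$ be a real number that is not the value of $w$ at a vertex. Let $\chi(t)$
be the sum of $(-1)^{\dim C}$ over the cells contained in $\{w<t\}$. It is $0$ if
$t<\min_R w$. Otherwise, the polytope $R\cap\{w\le t\}$ is subdivided by these
cells together with $C\cap\{w\le t\}$ and $C\cap\{w=t\}$, where $C$ runs over the
cells that cross $\{w=t\}$. The dimensions in each of these pairs differ by one,
so Euler's relation gives $\chi(t)=1$. The sum in the statement is the jump of
$\chi$ at $w(v)$.
\end{proof}

\begin{prop}\label{one}
Let $S\subseteq E$. If the restriction of $\cO$ to $M_S$ is a locally linear
unique sink orientation, then $n(S)=1$.
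\end{prop}

\begin{proof}
We work inside $M_S$. For each basis $B$, local linearity provides weights
$w_B\in\R^E$ such that $w_B(f)>w_B(e)$ whenever $f$ beats $e$ at $B$. We take
them linearly independent over $\mathbb Q$, so that distinct sets have distinct
weights. An edge $BB'$ points away from $B$ if and only if $w_B(B')>w_B(B)$.

Write $B_1=B\cap S$ and $B_2=B\setminus S$. Then $B$ is an $S$-saddle if and only
if $B_1$ minimizes $w_B$ on $M|S$ and $B_2$ maximizes $w_B$ on $M/S$. Let $F$ be
a face of $M|S$ containing $B_1$. Then $B$ is a sink of $F\oplus(M/S)$ if and
only if $B_1$ maximizes $w_B$ on $F$ and $B_2$ maximizes $w_B$ on $M/S$. So
Lemma~\ref{euler}, applied to the faces of $P(M|S)$, gives
\[
\sum_{\substack{F\textrm{ face of }M|S\\ B\textrm{ sink of }F\oplus(M/S)}}
(-1)^{\dim P(F)}=
\begin{cases}
1&\textrm{if $B$ is an $S$-saddle,}\\
0&\textrm{otherwise.}
\end{cases}
\]
We sum this identity over $B$. Each $F\oplus(M/S)$ is a face of $M_S$, so it has
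exactly one sink. Hence $n(S)=\sum_F(-1)^{\dim P(F)}=1$.
\end{proof}

\para{Remark.} For a direct sum of copies of $U_{1,2}$, the base polytope is a
cube. Proposition~\ref{one} then amounts to a lemma of Szab\'o and Welzl
\cite{SW01}: in a unique sink orientation of a cube, each set of directions is
the set of outgoing directions of exactly one vertex. In general, base polytopes
are not simple, and local linearity has to be proved.

\subsection{Local linearity}

\begin{prop}\label{linear}
Let $\cO$ be a unique sink orientation of $M$. If $\cO$ is bipolar, or if $M$ is
binary, then $\cO$ is locally linear.
\end{prop}

\begin{proof}
Suppose that $\cO$ is not locally linear.

\textbf{1. A minimal minor.} Among the directed cycles of all the fundamental
graphs, take a shortest one. Let $B$ be its basis and $X$ its vertex set. Then
$|X|=2k$ with $k\ge2$. The cycle has no chord, since a chord would create a
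shorter directed cycle whatever its direction. We now restrict $\cO$ to the minor
$N=M[B,X]$, which has rank $k$, and compute $n(S)$ and $A_\cO$ in $N$.

Let $\emptyset\ne S\subsetneq X$. A fundamental graph of $N_S$ is a subgraph of a
fundamental graph of $M$, and it has no edge between $S$ and $X\setminus S$. Its
cycles are therefore shorter than $2k$, so none is directed.
Proposition~\ref{one} gives $n(S)=1$. We also have $n(\emptyset)=1$, because $N$
has a unique sink. If $s$ is the number of sources of $N$, then \eqref{tutte} and
\eqref{count} give
\[
A_\cO(x,y)=T_N(x,y)+(s-1)(y-1)^k .
\]
Let $c=A_\cO(0,0)$ be the number of bases of $N$ with no active element. The
basis $B\cap X$ is one of them, since each element of a directed cycle is beaten.
As $T_N(0,0)=0$, we obtain
\begin{equation}\label{defect}
(-1)^k(s-1)=c\ge1,\qquad A_\cO(x,y)=T_N(x,y)+c\,(1-y)^k .
\end{equation}

\textbf{2. $\cO$ is not bipolar.} Indeed, \eqref{defect} shows that $s\neq1$.

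\textbf{3. $M$ is not binary.} Suppose that it is. Then $N$ is binary and has a
$2k$-cycle as a fundamental graph. So $N$ is the matroid of the wheel with $k$
spokes, and $B\cap X$ is the set of spokes. (For $k=2$ the rim consists of two
parallel edges.) The chromatic polynomial of this wheel is
\[
q\left((q-2)^k+(-1)^k(q-2)\right)=(-1)^k\,q\,T_N(1-q,0).
\]
Hence $T_N(x,0)=(1+x)^k-(1+x)$. The wheel is self-dual, so \eqref{defect} gives
\[
A_\cO(0,y)=(1+y)^k-(1+y)+c\,(1-y)^k .
\]
The coefficient of $y$ on the right is $k-1-ck$, which is negative. This is
impossible, because the coefficients of $A_\cO$ count bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{linear} gives (i) $\Rightarrow$ (ii), and also (v) $\Rightarrow$
(ii) when $M$ is binary. Property (ii) passes to faces, so it implies (iii) by
Proposition~\ref{one} and Lemma~\ref{saddle}. The implications (iii)
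$\Rightarrow$ (iv) and (i) $\Rightarrow$ (v) are clear.

Assume (iv), and let $F$ be a face. A basis is a sink of $F$ if and only if all
its elements are active in $F$. So the number of sinks is the coefficient of
$x^{r(E)}$ in $A_{\cO|F}(x,1)=T_F(x,1)$, which is $1$ by \eqref{tutte}. Likewise,
the number of sources is the coefficient of $y^{|E|-r(E)}$ in $T_F(1,y)$, which
is $1$. This proves (i).
\end{proof}

\section{Old and new families of activities}\label{s:fam}

\subsection{Decision trees}

Let $e$ be a standard element. The bases containing $e$ form a face, identified
with $M/e$. The other bases form a face identified with $M\backslash e$. We
\emph{glue} orientations of these two minors by directing every remaining edge
from $M/e$ to $M\backslash e$. (For cubes this construction is well known
\cite{SS04}.) At each basis, $e$ has a neighbour and is beaten by all its
neighbours. So $e$ is never active, and each basis has the same active elements
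as in its minor.

\begin{lem}\label{glue}
If the two orientations are acyclic (resp.\ unique sink, bipolar), then so is the
glued orientation.
\end{lem}

\begin{proof}
Acyclicity is clear. Let $F$ be a face that meets both sides. Then $e$ is
standard in $F$, so each basis of $F$ is adjacent in $F$ to a basis of the other
side. Hence the sinks of $F$ are those of its intersection with $M\backslash e$,
and its sources are those of its intersection with $M/e$. Both intersections are
faces.
\end{proof}

\begin{prop}\label{delta}
For each decision tree $\Delta$, there is an acyclic bipolar orientation
$\cO_\Delta$ such that $f$ beats a neighbour $e$ at $B$ if and only if $e$
precedes $f$ in the $(\Delta,B)$-ordering. Its activity is the $\Delta$-activity.
\end{prop}

\begin{proof}
We use induction on $|E|$, the empty case being trivial. Let $e$ label the root.
If $e$ is a loop (resp.\ an isthmus), it takes part in no exchange, and we use
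the orientation given by the left (resp.\ right) subtree. If $e$ is standard, we
glue the orientations of $M/e$ and $M\backslash e$ given by the right and left
subtrees.
\end{proof}

Thus Theorem~\ref{main} contains Theorems 4.1 and 6.3 of \cite{Cou14}. Since the
reverse of a bipolar orientation is bipolar, it also gives a second activity for
each decision tree.

\begin{cor}
Let $\Delta$ be a decision tree. The activity that assigns to $B$ the elements
that come \emph{first} in their fundamental cycle or cocycle, for the
$(\Delta,B)$-ordering, is strongly Tutte-descriptive.
\end{cor}

The order in which Bernardi's tour of a tree $T$ visits the edges is a
$(\Delta,T)$-ordering \cite[proof of Lemma~7.3]{Cou14}. So the corollary yields
the expansion of \cite{Ber08} directly, without passing to the mirror map.

\subsection{Orderings of the bases}

For orientations that come from a linear order, bipolarity can be checked on
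faces with at most six vertices.

\begin{theo}\label{local}
The orientation given by a linear order on the bases of $M$ is bipolar if and
only if every face that is a square or an octahedron has exactly one sink and one
source. If $M$ is binary, it is bipolar if and only if the two largest bases of
each induced $4$-cycle of the exchange graph are adjacent.
\end{theo}

Together with Theorem~\ref{main}, this proves the special case stated in the
introduction. The argument is that of Newman's lemma \cite{New42}. An analogous
criterion is known for simple polytopes \cite{JKK02}.

\begin{proof}
\textbf{1. Bases at distance two.} Let $U=I+a+b$ and $U'=I+c+d$ be bases of a
face $F$, with $a,b,c,d$ distinct. The bases of $F$ between $I$ and $U\cup U'$
form a face $F'$. By symmetric exchange, we may name the elements so that $I+a+c$
and $I+b+d$ belong to $F'$. If $I+a+d$ and $I+b+c$ both belong to $F'$, then $F'$
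is an octahedron and corresponds to a minor $U_{2,4}$. Otherwise, say
$I+b+c\notin F'$. Then our four bases are those of $F'$ that maximize
$|B\cap\{b,c\}|$, so they form a square face. In both cases $U$ and $U'$ lie in a
square or octahedral face of $F$.

If $M$ is binary, only the second case occurs. Every induced $4$-cycle has the
form $I+a+b$, $I+a+c$, $I+c+d$, $I+b+d$. So the induced $4$-cycles are then
exactly the square faces.

\textbf{2. Sinks.} Assume that each of the faces found in point 1 has a unique
sink, and let $F$ be any face. We show, by decreasing induction for $\prec$, that
each $B\in F$ reaches exactly one sink $\sigma(B)$ of $F$ by directed paths in
$F$. This is clear if $B$ is a sink. Otherwise, any two distinct out-neighbours
$U,U'$ of $B$ in $F$ lie in an edge of $F$ or in a face given by point 1. By
acyclicity, both reach the unique sink of that edge or face. Hence
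$\sigma(U)=\sigma(U')$, which proves the claim for $B$. The map $\sigma$ is
constant along edges, and the graph of $F$ is connected. So $F$ has a unique sink.

\textbf{3. Conclusion.} Point 2, applied to $\prec$ and to its reverse, gives the
first statement. A square has a unique sink exactly when its two largest vertices
are adjacent. The second statement thus follows from points 1 and 2 and from the
implication (v) $\Rightarrow$ (i) of Theorem~\ref{main}.
\end{proof}

\para{Example (ratio activity).} Take weights $p,q\in\R^E$ such that $q(B)>0$ for
all bases and the ratios $\rho(B)=p(B)/q(B)$ are distinct. Order the bases by
$\rho$, and put $w_B=p-\rho(B)\,q$. We have
\[
w_B(B')-w_B(B)=q(B')\,\bigl(\rho(B')-\rho(B)\bigr).
\]
So $B$ is a sink of a face if and only if it maximizes $w_B$ on that face, that
is, if and only if it maximizes $\rho$ there. The same holds for sources and
minima, and the orientation is bipolar. We therefore get a strongly
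Tutte-descriptive activity by declaring $e$ active for $B$ when it maximizes
$p-\rho(B)\,q$ on its fundamental cycle or cocycle.

\para{Example (shelling activity).} A shelling of the polar of $P(M)$ is a linear
order on the bases. By the shelling condition, each basis of a face, except the
first one, is adjacent to an earlier basis of that face. So every face has a
unique source. The reverse order is also a shelling \cite[Lemma~8.10]{Zie95},
hence the orientation is bipolar. Each of the orders studied in \cite{HS20} thus
gives the whole polynomial $T_M(x,y)$.

\subsection{Extension from a minor}

\begin{lem}\label{extend}
Let $\cO'$ be an orientation of a minor $N=M[B_0,X]$. It extends to an
orientation $\cO$ of $M$ such that:
\begin{enumerate}
\item[(a)] if $\cO'$ is acyclic (resp.\ unique sink, bipolar), then so is $\cO$;
\item[(b)] $\psi_\cO(B)\cap X=\psi_{\cO'}(B\cap X)$ whenever $B$ agrees with
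$B_0$ outside $X$;
\item[(c)] $A_\cO-T_M=x^iy^j\,(A_{\cO'}-T_N)$ for some $i,j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|E\setminus X|$. Pick $e\notin X$. Extend $\cO'$ to $M/e$ if
$e\in B_0$, and to $M\backslash e$ otherwise. If $e$ is an isthmus or a loop,
this is already an orientation of $M$, and both polynomials are multiplied by $x$
or by $y$. If $e$ is standard, put an orientation $\cO_\Delta$ on the other minor
and glue. Lemma~\ref{glue} gives (a), and gluing preserves the active sets, which
gives (b). Finally, (c) follows from $T_M=T_{M/e}+T_{M\backslash e}$, because
$\cO_\Delta$ has a Tutte-descriptive activity.
\end{proof}

The restriction to binary matroids in Theorem~\ref{main} is therefore best
possible.

\begin{cor}
A matroid is binary if and only if all its unique sink orientations define
Tutte-descriptive activities.
\end{cor}

\begin{proof}
One direction is part of Theorem~\ref{main}. For the other, order the bases of
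$U_{2,4}$ as $ab\prec cd\prec ac\prec ad\prec bd\prec bc$. The proper faces are
simplices and the only sink is $bc$, so this is a unique sink orientation. It has
two sources, $ab$ and $cd$, so its activity is not Tutte-descriptive. By
Lemma~\ref{extend}, every matroid with a minor $U_{2,4}$ has such an orientation.
\end{proof}

\section{Partitions of the subset lattice into intervals}\label{s:part}

Courtiel's conjecture proposed a description of all strongly Tutte-descriptive
activities. Orientations provide a correct one.

\begin{theo}\label{all}
For an activity $\psi$ of $M$, the following properties are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is strongly Tutte-descriptive;
\item[(ii)] the intervals of $\psi$ partition $2^E$;
\item[(iii)] $\psi=\psi_\cO$ for an orientation $\cO$ that has exactly one
$S$-saddle for each $S\subseteq E$.
\end{enumerate}
\end{theo}

The equivalence of (i) and (ii) is already noted in \cite[Section~8.3]{Cou14}.

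\begin{proof}
Lemma~\ref{saddle} gives (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is
trivial. Assume (ii).

\textbf{1. Definition of $\cO$.} Let $B\ominus B'=\{a,b\}$. At most one of $a,b$
lies in $\psi(B)\cup\psi(B')$. Otherwise $B\ominus(\{a,b\}\cap\psi(B))$ would
belong to the intervals of both $B$ and $B'$. If one of $a,b$ lies in this union,
orient the edge $BB'$ so that this element beats the other. If neither does,
orient the edge arbitrarily. Then $\psi(B)\subseteq\psi_\cO(B)$ for all $B$.

\textbf{2. The reverse inclusion.} Let $e\notin\psi(B)$. The set
$S=B\ominus\{e\}$ lies in the interval of a basis $B'\ne B$. By point 1 and
Lemma~\ref{saddle}, we have $|B'\cap S|=r(S)$. This means that $B'\supseteq B-e$
if $e\in B$, and that $B'\subseteq B+e$ if $e\notin B$. In both cases
$B\ominus B'=\{e,f\}$ for some $f$, and $S\ominus B'=\{f\}$. So $f\in\psi(B')$,
and $f$ beats $e$ at $B$. Hence $e\notin\psi_\cO(B)$.

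Thus $\psi=\psi_\cO$, and Lemma~\ref{saddle} shows that $n(S)=1$ for every $S$.
\end{proof}

Theorem~\ref{all} concerns $M$ alone, while Theorem~\ref{main} concerns all its
faces at once. The two classes of activities are different, even for graphs.

\para{Example.} Let $H$ have vertices $0,1,2,3$ and edges $g=01$, $a=12$, $c=23$,
$d=02$, $b=13$, together with an edge $z$ parallel to $c$. Let $\psi_0$ and
$\psi_1$ select the edges that are maximal in their fundamental cycle or cocycle
for the respective orders
\[
b<d<a<c<z<g,\qquad a<c<b<d<z<g .
\]
For $B=\{g,a,c\}$ and $B'=\{g,b,c\}$, we find $a\in\psi_0(B)$, $b\in\psi_1(B)$
and $\psi_0(B')=\psi_1(B')=\{g,z\}$. Join a new vertex to the vertex $0$ by two
edges $p_0,p_1$. For a spanning tree $T$ of $H$ and $i\in\{0,1\}$, set
\[
\psi(T+p_i)=
\begin{cases}
\psi_i(T)+p_0&\textrm{if }T\ne B',\\
\psi_i(T)+p_1&\textrm{if }T=B'.
\end{cases}
\]
Each subgraph $S$ lies in exactly one interval of $\psi$. Indeed, if $S\cap E(H)$
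is in the common interval of $B'$, then $T=B'$, and the presence of $p_0$ in $S$
determines $i$. Otherwise the presence of $p_1$ determines $i$, and $\psi_i$
determines $T$. However, for any $\cO$ with $\psi_\cO=\psi$, both $B+p_0$ and
$B'+p_1$ are sinks of the square face $\{B+p_0,\,B+p_1,\,B'+p_1,\,B'+p_0\}$.

\section{Back to Courtiel's conjecture}\label{s:conj}

Conjecture 1 of \cite{Cou14} is property (i) below, for all graphs. That it can
fail is due to T\'othm\'er\'esz \cite{Tot23}. We determine when it holds.

\begin{theo}\label{class}
For a matroid $M$, the following properties are equivalent:
\begin{enumerate}
\item[(i)] every strongly Tutte-descriptive activity is a $\Delta$-activity;
\item[(ii)] the activity of every acyclic bipolar orientation is a
$\Delta$-activity;
\item[(iii)] after removal of its loops and isthmuses, $M$ is empty, $U_{1,n}$,
$U_{n-1,n}$ or $U_{1,2}\oplus U_{1,2}$.
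\end{enumerate}
\end{theo}

For a graph, (iii) means that deleting the loops and contracting the isthmuses
leaves a single vertex, a bundle of parallel edges, a cycle, or two $2$-cycles
sharing a vertex.

\begin{proof}
\textbf{(i) $\Rightarrow$ (ii).} This follows from Theorem~\ref{main}.

\textbf{(iii) $\Rightarrow$ (i).} Write the activity as $\psi_\cO$, as in
Theorem~\ref{all}. Loops and isthmuses are active for all orientations and all
decision trees, so we may ignore them. The empty case is trivial.

For $U_{1,n}$ and $U_{n-1,n}$, the exchange graph is complete, with one edge for
each pair of elements. In $U_{1,n}$, the $S$-saddles for $|S|=3$ are the sources
of the triangles. In $U_{n-1,n}$, the $S$-saddles for $|E\setminus S|=3$ are
their sinks. So $\cO$ has no directed triangle, and the relation ``beats'' is a
linear order on $E$. Hence $\cO=\cO_\Delta$ for a tree whose branches all read
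the same permutation.

For $U_{1,2}\oplus U_{1,2}$, the exchange graph is a square with
$n(\emptyset)=1$ sink. If both pairs of opposite sides pointed in opposite
directions, there would be zero or two sinks. So some element $e$ is beaten at
all four bases. Then $\cO$ is glued from orientations of the two edges $M/e$ and
$M\backslash e$. It equals $\cO_\Delta$ for a tree with root $e$.

\textbf{(ii) $\Rightarrow$ (iii).} Suppose that (iii) fails, and consider a
fundamental graph of $M$ without its isolated vertices. If some component is not
a star, it contains a path on four vertices. These vertices give a connected
minor of rank $2$, which is $U_{2,4}$ or the triangle $W_2$ with one doubled
edge. Otherwise every component is some $U_{1,n}$ or $U_{n-1,n}$. There are then
at least three components, or two components of which one has at least three
elements. In all cases, $M$ has a minor $N$ that appears in the following table
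or is the dual of its third line.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|}
\hline
$N$ & Parallel classes & Order of the bases\\
\hline
$W_2$ & $ad$ &
$cd_{[ab]}\prec ac_{[b]}\prec ab_{[bd]}\prec bd_{[b]}\prec bc_{[bc]}$\\
\hline
$U_{2,4}$ & none &
$ac_{[bd]}\prec ad_{[b]}\prec bd_{[c]}\prec cd_{[c]}\prec bc_{[b]}
\prec ab_{[ab]}$\\
\hline
$U_{1,2}\oplus U_{1,3}$ & $pq,\ abc$ &
$pa_{[qbc]}\prec pb_{[qc]}\prec qb_{[qac]}\prec qa_{[qc]}\prec qc_{[pc]}
\prec pc_{[pc]}$\\
\hline
$U_{1,2}^{\oplus3}$ & $aa',\ bb',\ cc'$ &
$a'bc\prec abc\prec abc'\prec ab'c'\prec ab'c$\\
& & $\qquad\prec a'b'c\prec a'b'c'\prec a'bc'$\\
\hline
\end{tabular}
\end{center}

These orders are bipolar by Theorem~\ref{local}. Indeed, the three binary
matroids have one, three and six squares, and in each square the two largest
bases are adjacent. The octahedron $U_{2,4}$ has no square face, its only source
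is $ac$, and its only sink is $ab$.

In each line, every element is active for some basis. For the first three lines,
the active sets are given as subscripts. In the last line, each element has a
single neighbour, and each enters the basis along an arc between two consecutive
terms. For the dual of the third line, complement the bases and reverse the
order. This preserves bipolarity and the relation ``beats''.

Write $N=M[B_0,X]$, and let $F$ be the corresponding face. By Lemma~\ref{extend},
$M$ has an acyclic bipolar orientation $\cO$ such that each element of $X$ is
active for some basis of $F$.

Let $\Delta$ be any decision tree. Let $e$ label the first node where the
branches of the bases of $F$ separate. Then $e\in X$. Given $B\in F$, choose
$B'\in F$ with $e\in B\ominus B'$. By exchange, $e$ has a neighbour
$f\in B\ominus B'$ at $B$. The two bases agree on the labels above the node, so
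$f$ comes after $e$ in the $(\Delta,B)$-ordering. Thus $e$ is $\Delta$-active for
no basis of $F$, and $\psi_\cO$ is not the $\Delta$-activity.
\end{proof}

\para{Remark.} The gap can be large. Take a path with $n$ edges and double each
edge. The polytope is the $n$-cube, and $\psi_\cO$ determines $\cO$ because each
element has a single neighbour. By the choice of the root, the number $d_n$ of
$\Delta$-activities satisfies $d_n\le 2n\,d_{n-1}^2$, so $d_n=2^{O(2^n)}$. The
$n$-cube has $2^{\Theta(2^n\log n)}$ unique sink orientations \cite{Mat06}. For
these graphs, the $\Delta$-activities are a vanishing proportion of the
activities covered by Theorem~\ref{main}.

\section{Final comments}\label{s:com}

\subsection{Generalization to polymatroids}

Let $f:2^E\to\Z$ be submodular, with $f(\emptyset)=0$. Its base polytope is
\[
Q=\{a\in\R^E: a(S)\le f(S)\textrm{ for all }S,\ a(E)=f(E)\},
\]
and its \emph{bases} are the points of $P=Q\cap\Z^E$. A \emph{move} replaces a
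basis $a$ by a basis $a+\un_i-\un_j$ with $i\neq j$. A \emph{region} is a
nonempty intersection of a face of $Q$ with a box whose bounds are integers or
infinite. Faces of regions are regions. We use the following standard facts
\cite{Fuj05}.
\begin{itemize}
\item A region is the base polytope of an integer submodular function. Its
vertices are integer points. One of its bases maximizes a linear form on it if
and only if no move inside the region increases the form.
\item Call $S$ \emph{tight} for a basis $a$ if $a(S)=f(S)$. The tight sets are
closed under union and intersection. The smallest one containing $i$ is
$\{j:a+\un_i-\un_j\in P\}$.
\item The face $\{a(S)=f(S)\}$ is the product of a base polytope in $\R^S$ and a
base polytope in $\R^{E\setminus S}$.
\end{itemize}
The unit cubes of the integer grid subdivide $Q$. The \emph{cells} of this
subdivision are translated matroid base polytopes, and they subdivide every
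region.

Now give each basis $a$ its own linear order $<_a$ on $E$. An element $i$ is
\emph{internally} (resp.\ \emph{externally}) \emph{active} for $a$ if there is no
$j>_a i$ with $a-\un_i+\un_j\in P$ (resp.\ $a+\un_i-\un_j\in P$). Let $K(a)$ be
the set of $c\in\Z^E$ such that $i$ is internally active whenever $c_i<a_i$, and
externally active whenever $c_i>a_i$. Put
\begin{equation}\label{poly}
\mathcal T(x,y)=\sum_{a\in P}x^{oi(a)}\,y^{oe(a)}\,(x+y-1)^{ie(a)},
\end{equation}
where $oi(a)$, $oe(a)$ and $ie(a)$ count the elements that are only internally
active, only externally active, and both. When all the orders are equal, this is
the polymatroid Tutte polynomial of Bernardi, K\'alm\'an and Postnikov
\cite{BKP22}. Finally, call $a$ a \emph{sink} (resp.\ \emph{source}) of a region
containing it if the region contains no $a+\un_i-\un_j$ with $i>_a j$
(resp.\ $i<_a j$).

\begin{theo}\label{polymatroid}
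If every cell has exactly one sink, then the sets $K(a)$ partition $\Z^E$, and
\eqref{poly} is the polymatroid Tutte polynomial of $P$.
\end{theo}

The hypothesis holds for a constant order. It also holds for the orders read from
a decision tree that branches on the values of the coordinates, as in
\cite{Tot23}. Indeed, on a cell each coordinate takes at most two values, and
Proposition~\ref{delta} applies. The last step of the proof is the lattice point
count of \cite{CF22,BKP22}.

\begin{proof}
For each $a$, choose weights $w_a\in\R^E$ that increase along $<_a$ and are
linearly independent over $\mathbb Q$. Then $a$ is a sink (resp.\ source) of a
region if and only if it maximizes (resp.\ minimizes) $w_a$ there.

\textbf{1. Every region has one sink.} Apply Lemma~\ref{euler} to a region $R$,
a basis $a\in R$ and the form $w_a$, and sum over $a$. The number of sources of
$R$ is $\sum_{C\subseteq R}(-1)^{\dim C}=1$. In particular, each cell has one
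source. The same computation with $-w_a$ now shows that $R$ has one sink.

\textbf{2. Nearest bases.} Fix $c\in\Z^E$ and put $d(a)=\sum_i\max(c_i-a_i,0)$.
For all $a\in P$ and $S\subseteq E$, we have $d(a)\ge c(S)-f(S)$. Equality holds
if and only if $a$ belongs to
\[
R_S=\{a\in Q: a(S)=f(S),\ a_i\le c_i\textrm{ for }i\in S,\
a_i\ge c_i\textrm{ for }i\notin S\}.
\]
Call $a$ \emph{stable} if there is no move $a+\un_i-\un_j$ with $c_i>a_i$ and
$c_j<a_j$. A basis that minimizes $d$ is stable. So is a basis with $c\in K(a)$,
since such a move would force both $j<_a i$ and $i<_a j$.

Let $a$ be stable, and let $S$ be the smallest tight set containing
$\{i:c_i>a_i\}$. Then $S$ contains no $j$ with $c_j<a_j$. So $a\in R_S$, and $a$
minimizes $d$. Fix the set $S$ obtained from one stable basis. The bases of the
region $R_S$ are then exactly the minimizers of $d$. They include every $a$ with
$c\in K(a)$.

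\textbf{3. The partition.} Write $R_S=R_1\times R_2$, with $R_1\subseteq\R^S$ and
$R_2\subseteq\R^{E\setminus S}$, and let $a=(a',a'')$ be a basis of $R_S$. Since
$S$ is tight, the moves $a+\un_i-\un_j$ with $c_i>a_i$ are exactly the moves of
$a'$ inside $R_1$. Those with $c_j<a_j$ are exactly the moves of $a''$ inside
$R_2$. Hence $c\in K(a)$ if and only if $a'$ minimizes $w_a$ on $R_1$ and $a''$
maximizes $w_a$ on $R_2$. Apply Lemma~\ref{euler} to the cells $C$ of $R_1$ and
sum over $a$, as in Proposition~\ref{one}. We get
\[
|\{a\in P:c\in K(a)\}|=\sum_C(-1)^{\dim C}\,|\{\textrm{sinks of }C\times R_2\}|.
\]
Each $C\times R_2$ is a region. By point 1 and Euler's relation, the sum is $1$.

\textbf{4. The polynomial.} Let $d^+(c)$ be the minimum of $d$ on $P$, and put
$d^-(c)=d^+(c)+f(E)-c(E)$. If $c\in K(a)$, point 2 gives
$d^+(c)=\sum_i\max(c_i-a_i,0)$ and $d^-(c)=\sum_i\max(a_i-c_i,0)$. Summing over
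each $K(a)$, one coordinate at a time, we obtain
\[
\sum_{c\in\Z^E}u^{d^-(c)}v^{d^+(c)}
=\mathcal T\left(\frac1{1-u},\frac1{1-v}\right).
\]
The left-hand side does not involve the orders. So $\mathcal T$ is the same as
for a constant order.
\end{proof}

\subsection{Scope of the results}

Unlike Theorems~\ref{main} and~\ref{all}, Theorem~\ref{polymatroid} only gives a
sufficient condition. We do not claim that it covers the embedding activities of
hypergraphs of \cite{Tot23}. The greedoids of \cite{GM97} are also outside our
setting. It would be interesting to know whether orientations account for these
two cases as well.

\end{document}
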